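\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{sublemma}{Sublemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}

\begin{document}

\title{On the complexity of the partial order of a crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Let $T$ and $T'$ be semistandard tableaux of the same shape.  We
    prove that it is NP-complete to decide whether some sequence of
    Kashiwara lowering operators takes $T$ to $T'$.  The proof also
    shows that divisibility in plactic monoids is NP-complete.
\end{abstract}

\maketitle

\section{Introduction}

The crystal $B(\lambda)$ of a highest weight module \cite{Kash} is an
acyclic directed graph, and so it carries a partial order: we have $x
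\leq y$ when $y$ can be obtained from $x$ by applying lowering
operators $f_{i}$.  For $\mathfrak{gl}_{n}$, the vertices of
$B(\lambda)$ are the semistandard tableaux of shape $\lambda$ with
entries at most $n$, and each $f_{i}$ increases one entry, chosen by a
bracketing rule \cite{LS,KN}.  The covering relations are therefore
easy to compute, and Stembridge \cite{Stem} showed that a short list
of local axioms determines the whole graph.

The order itself is less well understood.  Hersh and Lenart \cite{HL}
showed that intervals starting at the highest weight vertex resemble
the weak Bruhat order, both in their M\"obius functions and in the way
their maximal chains are connected, and that general intervals do not.
Defant and Williams \cite{DW} determined which type $A$ crystals are
lattices.  These results leave a basic question unanswered: how can
one tell whether two given tableaux are comparable?  If $T \leq T'$,
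then each entry of $T$ is at most the corresponding entry of $T'$, but
the converse already fails for the tableaux $12/3$ and $13/3$.  (We
list the rows of a tableau from the top, separated by slashes.)  The
weak and strong Bruhat orders on permutations have simple comparison
criteria.  To our knowledge no such criterion has been found for the
crystal order, nor has any obstruction to one.  We prove the
following.

\begin{theorem}\label{theorem:main}
    Both of the following problems are NP-complete, with all integers
    in the input written in unary.
    \begin{enumerate}
        \item Given $n$ and two semistandard tableaux $T$ and $T'$ of
        the same shape $\lambda$ with entries at most $n$, decide
        whether $T \leq T'$ in $B(\lambda)$.

        \item Given two words $u$ and $v$ in the positive integers,
        decide whether there is a word $w$ such that $uw$ is Knuth
        equivalent to $v$.
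    \end{enumerate}
\end{theorem}

We call these problems \emph{comparison} and \emph{division}.  Part
(1) rules out a polynomial time criterion unless $\mathrm{P} =
\mathrm{NP}$.  Unless $\mathrm{NP} = \mathrm{coNP}$, it also rules out
any criterion whose failure always has a short, easily checked
witness.  An example would be a list of efficiently computable
inequalities indexed by the permutations or the subsets of
$\{1,\ldots,n\}$.  The result extends to types $B$, $C$ and $D$, and
to the computation of distances in crystal graphs; see Corollary
\ref{cor:other}.

The difficulty of dividing in the plactic monoid was proposed by Brown
\cite{Brown} as a basis for cryptography, and Monico \cite{Monico}
gave a probabilistic division algorithm that performs well in
experiments.  Part (2) concerns the worst case only, and says nothing
about random instances.  It is also essential in both parts that the
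alphabet is unbounded.  For fixed $n$, the number of tableaux with a
given number of boxes is polynomial in that number, and both problems
can be solved by exhaustive search in polynomial time.

The proof consists of three reductions.  In section
\ref{sec:background} we reduce division to comparison, using the
symmetry of the RSK correspondence.  In section \ref{sec:programs} we
show that row insertion can apply a prescribed sequence of Kashiwara
operators to an unknown word while checking a string length at each
step, and we study some short sequences of this kind on three and four
letters.  In section \ref{sec:proof} we assemble these to encode a
planar form of satisfiability, which was shown to be NP-complete by de
Berg and Khosravi \cite{dBK}.

\section{Background on type $A$ crystals}
\label{sec:background}

For a word $w$ on the alphabet $\{1,\ldots,K\}$, let $m_{j}(w)$ be the
multiplicity of the letter $j$.  The vector of multiplicities is the
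\emph{content} of $w$.  We write $|w|$ for the length of $w$ and
$\equiv$ for Knuth equivalence.

\begin{definition}
    \label{def:ops}
    Regard each $j+1$ in $w$ as an opening bracket and each $j$ as a
    closing bracket, and match brackets in the usual way.  Let
    $\varphi_{j}(w)$ be the number of unmatched letters $j$ and
    $\varepsilon_{j}(w)$ the number of unmatched letters $j+1$.  The
    operator $f_{j}$ changes the rightmost unmatched $j$ to $j+1$, and
    $e_{j}$ changes the leftmost unmatched $j+1$ to $j$.  The result
    is $0$ if there is no such letter.
\end{definition}

Note that $\varphi_{j} - \varepsilon_{j} = m_{j} - m_{j+1}$, and that
$f_{i}$ and $f_{j}$ commute when $|i-j| \geq 2$.  The \emph{row word}
of a tableau lists its rows from the bottom up.  The \emph{column
word} lists its columns from left to right, each in decreasing order.
We use the following standard facts; see \cite{Fulton,BS}.

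\begin{itemize}
    \item[(F1)] Every word $w$ is Knuth equivalent to the row word of
    exactly one tableau $P(w)$, and also to the column word of $P(w)$.
    The tableau $P(uw)$ is obtained by row inserting the letters of
    $w$ into $P(u)$.

    \item[(F2)] Knuth equivalent words have the same $\varepsilon_{j}$
    and $\varphi_{j}$.  They remain equivalent after applying $e_{j}$
    or $f_{j}$, and after deleting all letters outside an interval.

    \item[(F3)] The poset $B(\lambda)$ has a minimum, which has
    content $\lambda$ and is its only element with all
    $\varepsilon_{j} = 0$.  It has a maximum, whose content is the
    reverse of $\lambda$ and which is its only element with all
    $\varphi_{j} = 0$.  In particular, a word with all
    $\varepsilon_{j} = 0$ is determined up to Knuth equivalence by its
    content, and so is a word with all $\varphi_{j} = 0$.
\end{itemize}

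\begin{definition}
    \label{def:array}
    An \emph{array} is a sequence $R = (R_{1},\ldots,R_{n})$ of weakly
    increasing words, called its \emph{levels}.  Its transpose $R^{t}$
    is the word on $\{1,\ldots,n\}$ obtained as follows: for $x =
    1,2,\ldots$ in turn, list in weakly increasing order the indices
    of the levels containing $x$, with multiplicity.
\end{definition}

The operator $f_{i}$ acts on arrays through their transposes.  It
moves one letter from $R_{i}$ to $R_{i+1}$, and its effect depends
only on these two levels.  The symmetry of the RSK correspondence
\cite{Fulton}, together with the fact that crystal operators preserve
recording tableaux, gives the next statement; see \cite{DK,vL} for
this point of view.

\begin{itemize}
    \item[(F4)] Let $Q$ be a tableau of shape $\lambda$ with at most
    $n$ rows.  The arrays with $P(R_{1}\cdots R_{n}) = Q$ form a
    crystal, and $R \mapsto P(R^{t})$ is an isomorphism from it to
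    $B(\lambda)$.  This map and its inverse are computable in
    polynomial time.
\end{itemize}

When one of our reductions finds that the answer is negative, we say
that it \emph{rejects}, meaning that it outputs a fixed negative
instance.

\begin{lemma}
    \label{lemma:compare}
    Division reduces to comparison in polynomial time.
\end{lemma}

\begin{proof}
    Let $u$ and $v$ be words on $\{1,\ldots,K\}$.  Any solution $w$
    has content $\mu$, the content of $v$ minus that of $u$.  We
    reject if $\mu$ has a negative entry.  Let $N = |v| - |u|$.  The
    case $N = 0$ is decided by comparing $P(u)$ with $P(v)$, so we
    assume that $N \geq 1$.  Put
    $$
    z = (K-1)^{N}(K-2)^{2N}\cdots 1^{(K-1)N},
    $$
    where exponents denote repetition.  For every $j < K$ we have
    $\varepsilon_{j}(z) = 0$ and $\varphi_{j}(z) = N$.  Hence
    $\varepsilon_{j}(wz) = 0$ for every word $w$ of content $\mu$, and
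    by (F3) the tableau $Q = P(wz)$ does not depend on the choice of
    $w$.

    We use arrays with $n = 2K+N$ levels.  Call the first $K$ levels
    \emph{low}, the next $N$ \emph{middle}, and the last $K$
    \emph{high}.  Fix a way of writing the row word of $P(u)$ on the
    low levels, and a way of writing $z$ on the high levels.  Define
    two arrays $X$ and $Y$ as follows.
    \begin{itemize}
        \item The high levels of $X$ hold $z$.  Its low and middle
        levels form the minimum of the crystal attached by (F4) to
        $P(v)$.

        \item The low levels of $Y$ hold $P(u)$.  Its middle and high
        levels form the maximum of the crystal attached by (F4) to
        $Q$.
    \end{itemize}
    Since $P(v)$ and $Q$ have at most $K$ rows, (F3) shows that the
    middle levels of both arrays are empty.  We claim that lowering
    operators can take $X$ to $Y$ if and only if $uw \equiv v$ for
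    some $w$.

    Suppose that $uw \equiv v$.  Let $W$ be the array with $P(u)$ on
    the low levels, one letter of $w$ on each middle level in order,
    and $z$ on the high levels.  Applying (F4) to the low and middle
    levels shows that $W$ can be reached from $X$.  Applying it to the
    middle and high levels shows that $Y$ can be reached from $W$.

    Conversely, take a sequence of moves from $X$ to $Y$, and say that
    an application of $f_{i}$ has color $i$.  Counting the letters on
    the low levels shows that there are exactly $N$ moves of color
    $K$.  Mark all moves of color at most $K$.  Then, for $i = K, K+1,
    \ldots$ in turn, mark the moves of color $i+1$ that precede some
    marked move of color $i$.  Let $s_{i}$ be the number of marked
    moves of color $i$; these are the first $s_{i}$ moves of that
    color.  For $K \leq i < K+N$, level $i+1$ is initially empty, so
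    fewer than $s$ moves of color $i+1$ precede the $s$th move of
    color $i$.  Thus $s_{i+1} \leq \max(s_{i}-1,0)$.  As $s_{K} = N$,
    no move of color $K+N$ or greater is marked.

    By construction, any move that precedes a marked move of the same
    or an adjacent color is itself marked.  We may therefore commute
    all the marked moves to the beginning of the sequence.  Let $W$ be
    the array they produce, and let $w$ be the product of its middle
    levels.  The remaining moves do not change the low levels, so
    these hold $P(u)$.  The marked moves involve only the low and
    middle levels, so (F4) gives $uw \equiv v$.  This proves the
    claim.

    We now reject if the products of the levels of $X$ and of $Y$ are
    not Knuth equivalent, and otherwise output $T = P(X^{t})$ and $T'
    = P(Y^{t})$.
\end{proof}

\section{Analysis of programs}
\label{sec:programs}

\begin{definition}
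    \label{def:program}
    An \emph{instruction} is a triple $(j,c,d)$ with $1 \leq j < K$
    and $1 \leq d \leq c$.  It is \emph{applicable} to a word $w$ if
    $\varphi_{j}(w) = c$, and it then replaces $w$ by $f_{j}^{d}w$.  A
    \emph{program} consists of a content $\mu =
    (\mu_{1},\ldots,\mu_{K})$ and a finite list of instructions.  It
    \emph{accepts} $w$ if $w$ has content $\mu$ and the instructions
    can be applied to it in order.
\end{definition}

The content of the word after each instruction depends only on the
program.  We begin by showing that one row of a tableau can carry out
an instruction.  For a word $w$, let $w^{+s}$ be the result of adding
$s$ to every letter.

\begin{claim}
    \label{claim:row}
    Let $w$ be a word of length $N$ on $\{1,\ldots,K\}$, and let $j <
    K$.  Consider a row containing exactly $r$ copies of $j+1$ and at
    least $N$ copies of every other letter in $\{2,\ldots,K+1\}$.  If
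    $w$ is inserted into this row, the letters bumped out of it form,
    in order, the word $(f_{j}^{d}w)^{+1}$, where $d =
    \max(\varphi_{j}(w)-r,0)$.
\end{claim}

\begin{proof}
    A letter $x \neq j$ always bumps $x+1$.  A letter $j$ bumps $j+1$
    if the row contains one at that moment, and bumps $j+2$ otherwise.
    The number of letters $j+1$ in the row starts at $r$, rises by one
    when $j+1$ is inserted, and falls by one, if positive, when $j$ is
    inserted.  So the letters $j$ that bump $j+2$ are the unmatched
    letters $j$ of the word $(j+1)^{r}w$.  These are the $d$ rightmost
    unmatched letters $j$ of $w$.
\end{proof}

\begin{lemma}
    \label{lemma:divide}
    Deciding whether a program accepts some word reduces to division
    in polynomial time.
\end{lemma}

\begin{proof}
    Let the instructions be $(j_{s},c_{s},d_{s})$ for $1 \leq s \leq
    \ell$.  Let $\mu^{0} = \mu$, let $\mu^{s}$ be the content after
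    $s$ instructions, and let $N$ be the sum of the entries of $\mu$.
    We reject if some $c_{s}$ exceeds $N$ or some $\mu^{s}$ has a
    negative entry.  Put $E = \ell+K+1$.

    We define a tableau $U$.  For $s \leq \ell$, row $s$ contains
    $(\ell+1-s)NE$ copies of $s$, exactly $c_{s}-d_{s}$ copies of
    $s+j_{s}+1$, and $N$ copies of every other letter in
    $\{s+1,\ldots,E\}$.  Below these rows we place the tableau $U_{0}$
    on the $K$ letters $\ell+2,\ldots,E$ that is the maximum of the
    crystal of shape $((K-1)N,\ldots,N,0)$.  For each of the $K-1$
    operators on these letters, $U_{0}$ has $\varphi = 0$ and
    $\varepsilon = N$.  Inserting any $N$ of these letters into
    $U_{0}$ therefore gives a tableau with all $\varphi = 0$.  By (F3),
    inserting $y^{+(\ell+1)}$ into $U_{0}$ gives the same tableau
    $V_{0}$ for every word $y$ of content $\mu^{\ell}$.

    Next we define $V$.  For $s \leq \ell$, row $s$ is obtained from
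    row $s$ of $U$ by adding $\mu^{s-1}_{x}$ copies of $x+s$ and
    removing $\mu^{s}_{x}$ copies of $x+s+1$, for each $x$.  Below
    these rows we place $V_{0}$.  Suppose for now that no negative
    multiplicity results.  In both $U$ and $V$, the number of copies
    of $s$ in row $s \leq \ell$ is at least the length of the next
    row, so both are tableaux.

    A word whose insertion takes $U$ to $V$ must be $w^{+1}$ for some
    $w$ of content $\mu$, as one sees by comparing contents.  Put
    $w_{0} = w$, and suppose that the word entering row $s$ is
    $w_{s-1}^{+s}$, where $w_{s-1}$ has content $\mu^{s-1}$.  By Claim
    \ref{claim:row}, the word leaving this row is $w_{s}^{+(s+1)}$,
    where
    $$
    w_{s} = f_{j_{s}}^{d}w_{s-1}, \qquad
    d = \max(\varphi_{j_{s}}(w_{s-1})-c_{s}+d_{s},\,0).
    $$
    The row becomes row $s$ of $V$ exactly when $w_{s}$ has content
    $\mu^{s}$, that is, when $d = d_{s}$.  As $d_{s} \geq 1$, this
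    says that $\varphi_{j_{s}}(w_{s-1}) = c_{s}$.  If this holds for
    all $s$, the remaining rows become $V_{0}$.  Thus inserting
    $w^{+1}$ takes $U$ to $V$ if and only if the program accepts $w$,
    and we output the row words of $U$ and $V$.

    The same computation shows that no word is accepted if the
    definition of $V$ produces a negative multiplicity.  In that case
    we reject.
\end{proof}

We will control programs by means of two statistics.

\begin{definition}
    \label{def:block}
    A \emph{block} is an interval $I$ of letters.  Its tableau in a
    word $w$ is $P(w|_{I})$, where $w|_{I}$ is the subword of letters
    in $I$, renumbered $1,\ldots,|I|$.  We let $\tp(I)$ be the number
    of columns of this tableau, and $\bt(I)$ the number of its
    \emph{full} columns, that is, those of height $|I|$.
\end{definition}

\begin{definition}
    \label{def:swap}
    Suppose that $m_{j} > m_{j+1}$ at some point of a program.  The
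    \emph{exchange} at $j$ is the instruction $(j,c,c)$ with $c =
    m_{j}-m_{j+1}$.  It is applicable exactly when $\varepsilon_{j} =
    0$, and it interchanges the two multiplicities.

    Let $I = \{a+1,\ldots,a+p\}$ and $J = \{a+p+1,\ldots,a+p+q\}$ be
    adjacent blocks, and suppose that every letter of $I$ has greater
    multiplicity than every letter of $J$.  The \emph{swap} of $I$ and
    $J$ consists of the exchanges at $a+p+k-1,\ldots,a+k$, for $k =
    1,\ldots,q$ in turn.
\end{definition}

We think of a swap as moving $J$ to the left through $I$.  Afterwards
we give the name $J$ to the first $q$ of these letters and the name
$I$ to the last $p$.  By a \emph{column} we mean a strictly decreasing
word, possibly empty.

\begin{sublemma}
    \label{sublemma:nested}
    Let $w$ be written as a product of columns, and let $S_{x}$ be the
    set of indices of the columns containing $x$.  If $S_{j+1}
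    \subsetneq S_{j}$, then the exchange at $j$ is applicable, and its
    effect is to interchange $S_{j}$ and $S_{j+1}$.
\end{sublemma}

\begin{proof}
    Each $j+1$ is matched with the $j$ in its own column.  The
    exchange changes all the other letters $j$ to $j+1$.
\end{proof}

\begin{sublemma}
    \label{sublemma:swap}
    If the swap of $I$ and $J$ is applicable to $w$, then $\tp(J) \leq
    \bt(I)$.  Moreover, the swap preserves the tableaux of $I$, of
    $J$, and of every block disjoint from both.
\end{sublemma}

\begin{proof}
    Letters outside $I \cup J$ are not affected.  By (F2) we may
    assume that $I = \{1,\ldots,p\}$ and that $w$ is the column word
    of a tableau $T$ on $I \cup J$.  We prove by induction on $y \in
    J$ that $y$ does not occur in the first $p$ rows of $T$.

    Suppose that this holds for the letters of $J$ smaller than $y$.
    A column containing one of them then begins with $1,\ldots,p$.  By
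    Sublemma \ref{sublemma:nested}, moving those letters through $I$
    only permutes the sets $S_{x}$.  So when $y$ begins to move, the
    subword on the letters involved is a renumbering of $w|_{I \cup
    \{y\}}$.

    Since the first exchange is applicable, every $y$ in this subword
    is matched with a later $p$.  The matched letters $p$ are exactly
    those that keep their value.  Since the second exchange is
    applicable, each of them is matched with a later $p-1$, and so on.
    Hence every $y$ in $w$ begins a strictly decreasing subsequence of
    length $p+1$.  In the column word of a tableau, each term of such
    a subsequence lies in a higher row than the term before it.  So
    every $y$ lies below row $p$, which completes the induction.

    Thus the entries from $J$ form the part of $T$ below row $p$, and
    every column that meets $J$ contains all of $I$.  This gives the
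    inequality.  By Sublemma \ref{sublemma:nested}, the whole swap
    only permutes the sets $S_{x}$, and so it preserves the renumbered
    subwords on $I$ and $J$.
\end{proof}

\begin{example}
    Let $I = \{1,2\}$ and $J = \{3\}$, with content $(3,2,1)$.  The
    swap consists of the instructions $(2,1,1)$ and $(1,2,2)$.  It
    takes $321\cdot 21\cdot 1$ to $321\cdot 32\cdot 2$, and the
    tableau of $I$ is $111/22$ before and after.  It is not applicable
    to $21\cdot 21\cdot 31$, which has $\varepsilon_{2} = 1$.
\end{example}

Swaps impose inequalities between different blocks.  The next
definition supplies blocks whose statistics are linked to each other.

\begin{definition}
    \label{def:gadgets}
    Let $h \geq 1$.  We use three kinds of blocks with \emph{base}
    $h$.  Each has a prescribed initial content and a list of
    instructions that \emph{prepares} it, with letters numbered from
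    the start of the block.
    \begin{itemize}
        \item A \emph{stop} is a single letter of multiplicity $h$.
        It needs no preparation.

        \item A \emph{link} of reach $H \geq h+2$ has content
        $(h+2,h,H-1)$ and instructions $(1,2,1)$, $(2,1,1)$.  Once
        prepared, it has content $(h+1,h,H)$.

        \item A \emph{fork} has content $(h+3,h+1,h+3,h)$ and
        instructions $(1,2,1)$, $(3,3,1)$, $(2,1,1)$.  Once prepared,
        it has content $(h+2,h+1,h+3,h+1)$.  The \emph{head} $F'$ of a
        fork $F$ consists of its first two letters.
    \end{itemize}
\end{definition}

Let $\sigma$ be the tableau of a link or fork just before its last
instruction, so that the prepared tableau is $f_{2}\sigma$.  For a
link, $\sigma$ has content $(h+1,h+1,H-1)$ and
$(\varphi_{1},\varphi_{2}) = (1,1)$.  For a fork, it has content
$(h+2,h+2,h+2,h+1)$ and $(\varphi_{1},\varphi_{2},\varphi_{3}) =
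(1,1,2)$.  Conversely, every $\sigma$ with these properties can occur.
Indeed, it has $\varepsilon_{1} = 1$, and also $\varepsilon_{3} = 1$
in the case of a fork, so we may start from $e_{1}\sigma$ or
$e_{1}e_{3}\sigma$ respectively.  Full columns contribute only matched
pairs, and may be deleted when computing with the operators.

\begin{sublemma}
    \label{sublemma:link}
    If $L$ is a prepared link of base $h$ and reach $H$, and $\bt(L)
    \geq h$, then $\tp(L) = H+1$.
\end{sublemma}

\begin{proof}
    Delete $h$ full columns from $\sigma$, leaving content
    $(1,1,H-h-1)$.  As $\varphi_{1} = 1$, the $2$ lies in the first
    row.  As $\varphi_{2} = 1$, no $3$ precedes it in the row word.
    So the remaining tableau is a single row of length $H-h+1$.
\end{proof}

\begin{sublemma}
    \label{sublemma:fork}
    If $F$ is a prepared fork of base $h$ and $\bt(F) \geq h$, then
    $\tp(F) \geq h+5$ or $\tp(F') \geq h+3$.
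\end{sublemma}

\begin{proof}
    Delete $h$ full columns from $\sigma$, leaving content
    $(2,2,2,1)$.  As $\varphi_{1} = 1$, the letters $1$ and $2$ form
    the tableau $112/2$.  There are five ways to add two letters $3$,
    and the three with $\varphi_{2} = 1$ are
    $$
    1123/2/3, \qquad 1123/23, \qquad 112/233.
    $$
    As $\varphi_{3} = 2$, the $4$ follows both letters $3$ in the row
    word.  In the first two cases it must be in the first row, which
    then has length $5$.  In the third case the tableau must be
    $1124/233$.  The operator $f_{2}$ takes this to $1124/333$, whose
    letters $1$ and $2$ form a row of length $3$.
\end{proof}

Table \ref{table:states} lists five choices of $\sigma$, which show
that the two preceding statements are sharp.  Each is checked directly
from Definition \ref{def:ops}.  For the three fork states, $f_{2}$
takes the listed tableaux to $11334/2/3$, $1124/333$ and
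$11133/2244/33$.

\begin{table}[ht]
    $
    \begin{array}{|l|l|c|c|c|c|}
        \hline
        \textrm{state} & \textrm{tableau} & \textrm{full columns} &
        \bt & \tp & \tp\textrm{ of head} \\
        \hline
        \textrm{link, up} & 123^{m} & h & h & H+1 & \\
        \textrm{link, down} & 1123^{m-1}/233 & h-1 & h-1 & H & \\
        \hline
        \textrm{fork, whole} & 11234/2/3 & h & h & h+5 & h+2 \\
        \textrm{fork, head} & 1124/233 & h & h & h+4 & h+3 \\
        \textrm{fork, down} & 11123/2244/33 & h-1 & h-1 & h+4 & h+2 \\
        \hline
    \end{array}
    $
    \medskip
    \caption{Here $m = H-h-1$, and $\sigma$ is the listed tableau with
    the stated number of full columns added on the left.  The
    statistics are those of $f_{2}\sigma$.}
    \label{table:states}
\end{table}

We also need these blocks upside down.  Let $w$ be a product of $M$
columns on $\{1,\ldots,r\}$.  Its \emph{dual} $w^{*}$ is obtained by
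replacing each column $C$ by $\{r+1-x : x \notin C\}$, keeping the
columns in the same order.

\begin{claim}
    \label{claim:dual}
    We have $m_{r+1-x}(w^{*}) = M - m_{x}(w)$, $\varphi_{r-j}(w^{*}) =
    \varphi_{j}(w)$, and $f_{r-j}(w^{*}) = (f_{j}w)^{*}$.  If $I^{*}$
    is the reflection of a block $I$, then
    $$
    \tp(I^{*}) = M - \bt(I), \qquad \bt(I^{*}) = M - \tp(I),
    $$
    where the left sides are computed in $w^{*}$ and the right sides
    in $w$.
\end{claim}

\begin{proof}
    A column contains $j$ but not $j+1$ exactly when its replacement
    contains $r-j$ but not $r-j+1$, and likewise with the two roles
    reversed.  Columns containing both letters or neither do not
    affect the bracketing.  This proves the first sentence, and the
    corresponding statement for $e_{j}$.  By (F3), the shape of the
    tableau of $I$ is the content on $I$ that results from applying
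    the raising operators within $I$ for as long as possible.  So
    duality reverses this shape and subtracts each part from $M$.
\end{proof}

For fixed $M$, the \emph{mirror image} of a block of Definition
\ref{def:gadgets} is obtained by reversing its $r$ letters, replacing
each multiplicity $m$ by $M-m$, and replacing each instruction
$(j,c,d)$ by $(r-j,c,d)$.  Sublemmas \ref{sublemma:link} and
\ref{sublemma:fork} hold for mirror images, with $\tp$ replaced by
$M-\bt$ and $\bt$ by $M-\tp$.  To see this, write the word of the
block as a product of $M' \geq M$ columns and apply Claim
\ref{claim:dual}.  The dual is an ordinary link or fork whose base and
reach have been increased by $M'-M$.

\section{Proof of Theorem \ref{theorem:main}}
\label{sec:proof}

De Berg and Khosravi \cite{dBK} proved that satisfiability is
NP-complete for formulas of the following kind.  Every clause has at
most three literals, which are all positive or all negative.  The
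formula comes with a crossing-free rectilinear drawing of its
incidence graph, in which the variables lie along a line, the positive
clauses lie on one side, and the negative clauses lie on the other.

Fix such a formula $\Phi$, with variables $x_{1},\ldots,x_{k}$ in
order along the line and with $s$ clauses.  By repeating literals we
may assume that every clause has exactly three occurrences of
variables.  The drawing orders the positive occurrences from left to
right, so that
\begin{itemize}
    \item the occurrences of $x_{1}$ come first, then those of
    $x_{2}$, and so on;

    \item there are no occurrences $a < b < c < d$ with $a$ and $c$ in
    one clause and $b$ and $d$ in another.
\end{itemize}
The same holds for the negative occurrences.  Put $H = 6s+10$ and $M =
2H+1$.

Number the positive clauses in the order of their first occurrences,
and give the $i$th clause the \emph{height} $h = 6i$.  To this clause
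we attach a stop $Z$, two forks $F$ and $G$, and three links $L_{1}$,
$L_{2}$, $L_{3}$ of reach $H$, with the following bases.
$$
\begin{array}{c|cccccc}
    \textrm{block} & Z & F & G & L_{1} & L_{2} & L_{3} \\
    \hline
    \textrm{base} & h & h & h+3 & h+6 & h+8 & h+5
\end{array}
$$
In the list of positive occurrences, replace the first, second and
third occurrences of this clause by
$$
L_{1}, \qquad L_{2}\,G, \qquad L_{3}\,F\,Z
$$
respectively.  We call the resulting blocks \emph{lower} blocks, and
write $\mathcal{L}_{i}$ for the part of the list that comes from
$x_{i}$.

Apply the same construction to the negative occurrences read from
right to left.  Then reverse the resulting list and replace every
block by its mirror image.  We call these blocks \emph{upper} blocks,
and write $\mathcal{U}_{i}$ for the part that comes from $x_{i}$.  Our
alphabet and its initial content are given by the list
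$$
\mathcal{U}_{1}\,\mathcal{L}_{1}\,\mathcal{U}_{2}\,\mathcal{L}_{2}
\cdots \mathcal{U}_{k}\,\mathcal{L}_{k}.
$$
The program $\Pi(\Phi)$ has four stages.
\begin{enumerate}
    \item Prepare every block.

    \item For each $i$, move the blocks of $\mathcal{L}_{i}$ to the
    left through those of $\mathcal{U}_{i}$, swapping two blocks at a
    time.

    \item Treat the positive clauses in order of increasing height, as
    follows.  Swap $L_{3}$ with $F$, and $L_{2}$ with $G$.  Then move
    $Z$ to the left, one block at a time, until it has passed $L_{1}$.
    Do the same with the head $F'$, and then with the head $G'$.

    \item Treat the negative clauses by the mirror image of stage 3,
    in which the stops and heads move to the right.
\end{enumerate}
Once a head has left its fork, the two halves count as separate
blocks.

\begin{lemma}
    \label{lemma:defined}
    The program $\Pi(\Phi)$ is well defined, and it can be written
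    down in polynomial time.  When a positive clause of height $h$ is
    treated, every block passed by $Z$, $F'$ or $G'$ is a stop, a link
    or an undivided fork.  This block is upper, or belongs to the same
    clause, or belongs to a positive clause of height at least $h+6$.
\end{lemma}

\begin{proof}
    A positive clause of smaller height has an occurrence before the
    first occurrence of the current clause.  It therefore has none
    between the first and third.  Its stop and heads have come to rest
    just to the left of its own first link.  This proves the statement
    about the blocks that are passed.  No stop or head comes to rest
    between a link and the fork attached to the same occurrence, so
    these are still adjacent when they are to be swapped.  The same
    remarks apply in stage 4, except that the lower forks have been
    divided by then.

    It remains to check the condition on multiplicities in Definition
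    \ref{def:swap}.  After stage 1, every lower letter has
    multiplicity at most $H$, and every upper letter has multiplicity
    at least $H+1$.  Within a positive clause of height $h$, the
    multiplicities lie in the following ranges.
    $$
    \begin{array}{c|c|c|c|c}
        Z & F & F' & G & G' \\
        \hline
        h & [h+1,h+3] & [h+1,h+2] & [h+4,h+6] & [h+4,h+5]
    \end{array}
    $$
    Those of $L_{1}$, $L_{2}$ and $L_{3}$ are at least $h+6$, $h+8$
    and $h+5$, and those of a higher clause are at least $h+6$.  In
    its own clause, $F'$ passes only $L_{2}$, $G$ and $L_{1}$, and
    $G'$ passes only $L_{1}$.  So the condition holds in every swap of
    stages 2 and 3, and in stage 4 by symmetry.

    There are $O(s)$ letters, each of multiplicity at most $M$, and
    each pair of letters is exchanged at most once.  Hence the program
    has polynomial size.
\end{proof}

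\begin{lemma}
    \label{lemma:sound}
    If $\Pi(\Phi)$ accepts some word, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
    By Sublemma \ref{sublemma:swap}, each block keeps its tableau from
    the end of stage 1 onwards, for as long as it is undivided.  The
    tableau of a head is determined by that of its fork, and is kept
    as well.  We may therefore compute all statistics at the end of
    stage 1.

    Consider a positive clause of height $h$.  Since $Z$ passes $F$,
    Sublemma \ref{sublemma:swap} gives $\bt(F) \geq h$.  By Sublemma
    \ref{sublemma:fork} there are two cases.  If $\tp(F) \geq h+5$,
    the swap of $L_{3}$ and $F$ gives $\bt(L_{3}) \geq h+5$.  If
    $\tp(F') \geq h+3$, the swap of $G$ and $F'$ gives $\bt(G) \geq
    h+3$.  In the second case we apply Sublemma \ref{sublemma:fork} to
    $G$ and obtain
    $$
    \bt(L_{2}) \geq \tp(G) \geq h+8 \qquad\textrm{or}\qquad
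    \bt(L_{1}) \geq \tp(G') \geq h+6.
    $$
    In every case, Sublemma \ref{sublemma:link} shows that some link
    of the clause has $\tp = H+1$.  Symmetrically, every negative
    clause has a link with $\bt = M-(H+1) = H$.

    Declare $x_{i}$ to be true exactly when some link in
    $\mathcal{L}_{i}$ has $\tp = H+1$.  This satisfies the positive
    clauses.  If a link in $\mathcal{U}_{i}$ has $\bt = H$, then the
    swaps of stage 2 force every link in $\mathcal{L}_{i}$ to have
    $\tp \leq H$, and $x_{i}$ is false.  So the negative clauses are
    satisfied too.
\end{proof}

\begin{lemma}
    \label{lemma:complete}
    If $\Phi$ is satisfiable, then $\Pi(\Phi)$ accepts some word.
\end{lemma}

\begin{proof}
    Fix a satisfying assignment, and choose an occurrence of a true
    literal in each clause.  We assign states from Table
    \ref{table:states}.  The link of the chosen occurrence is up, and
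    the other two links are down.  The forks are set as follows.
    $$
    \begin{array}{c|ccc}
        \textrm{chosen link} & L_{1} & L_{2} & L_{3} \\
        \hline
        F & \textrm{head} & \textrm{head} & \textrm{whole} \\
        G & \textrm{head} & \textrm{whole} & \textrm{down}
    \end{array}
    $$
    For an upper block, the state refers to the block of which it is
    the mirror image.

    We first build a word in which every block is prepared and has its
    assigned state.  For a lower letter $x$, let $S_{x} \subseteq
    \{1,\ldots,H+1\}$ be the set of indices of the columns that
    contain $x$ in the prepared tableau of its block.  For an upper
    letter $x$, let $S$ be the set defined in this way for the letter
    it mirrors, and put
    $$
    S_{x} = \{\, t : 1 \leq t \leq M,\ M+1-t \notin S \,\}.
    $$
    Let $C_{t}$ be the column consisting of all letters $x$ with $t
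    \in S_{x}$, and let
    $$
    w = C_{1}C_{2}\cdots C_{H}\cdot C_{M}C_{M-1}\cdots C_{H+2}\cdot
    C_{H+1}.
    $$
    The restriction of $w$ to a lower block is the column word of its
    prepared tableau.  The restriction to an upper block is the dual
    of such a column word, padded on the left and right with empty
    columns.  By Claim \ref{claim:dual} and the remarks after
    Definition \ref{def:gadgets}, we can undo stage 1 in each block
    with raising operators.  Thus $w$ is the result of applying stage
    1 to some word of the initial content.

    By Sublemma \ref{sublemma:nested} and Lemma \ref{lemma:defined},
    it now suffices to show that $S_{y} \subseteq S_{x}$ whenever $x
    \in I$, $y \in J$, and the program moves $J$ to the left through
    $I$.  For a letter $x$ of an undivided block $I$ we have
    \begin{equation}
        \label{eq:sandwich}
        \{1,\ldots,\bt(I)\} \subseteq S_{x} \subseteq
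        \{1,\ldots,\tp(I)\}.
    \end{equation}
    The second inclusion also holds when $I$ is a lower head, because
    the entries $1$ and $2$ of a tableau form a tableau.  By symmetry,
    the first inclusion holds when $I$ is an upper head.

    Suppose first that $I$ is upper and $J$ is lower.  Then $S_{x}$
    contains $\{1,\ldots,H\}$, and it contains $H+1$ unless $I$ is a
    chosen link.  Also $S_{y}$ is contained in $\{1,\ldots,H+1\}$, and
    it omits $H+1$ unless $J$ is a chosen link.  An upper link and a
    lower link are swapped only in stage 2, where they represent
    opposite literals, so they are not both chosen.  Hence $S_{y}
    \subseteq S_{x}$.

    Suppose next that both blocks are lower, and that a clause of
    height $h$ is being treated.  By \eqref{eq:sandwich} we need only
    check that $\tp(J) \leq \bt(I)$.  Table \ref{table:states} gives
    the following equalities.
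    $$
    \begin{array}{c|ccc}
        \textrm{chosen link} & L_{1} & L_{2} & L_{3} \\
        \hline
        \tp(Z) = \bt(F) & h & h & h \\
        \tp(F) = \bt(L_{3}) & h+4 & h+4 & h+5 \\
        \tp(F') = \bt(G) & h+3 & h+3 & h+2 \\
        \tp(G) = \bt(L_{2}) & h+7 & h+8 & h+7 \\
        \tp(G') = \bt(L_{1}) & h+6 & h+5 & h+5
    \end{array}
    $$
    In the other swaps within the clause, $Z$ passes $G$ and the three
    links, and $F'$ passes $L_{2}$ and $L_{1}$.  The required
    inequalities can be read from the same display.  It also shows
    that $Z$, $F'$ and $G'$ have $\tp \leq h+6$, while every block of
    a clause of height $h' \geq h+6$ has $\bt \geq h'$.  By Lemma
    \ref{lemma:defined}, this accounts for all swaps of two lower
    blocks.  The swaps of two upper blocks are their mirror images.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
    Each $f_{i}$ increases the sum of the entries of a tableau by one,
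    so a chain from $T$ to $T'$ has length at most $n|\lambda|$.  A
    solution of $uw \equiv v$ is no longer than $v$.  Hence both
    problems lie in NP.  By Lemmas \ref{lemma:defined},
    \ref{lemma:sound} and \ref{lemma:complete}, it is NP-hard to
    decide whether a program accepts some word.  Division is therefore
    NP-hard by Lemma \ref{lemma:divide}, and comparison is NP-hard by
    Lemma \ref{lemma:compare}.
\end{proof}

\begin{corollary}
    \label{cor:other}
    Comparison is NP-hard for the Kashiwara--Nakashima tableaux of
    each of the types $B$, $C$ and $D$.  In each classical type, it is
    NP-hard to compute the distance between two tableaux in the
    undirected crystal graph.
\end{corollary}

\begin{proof}
    A semistandard tableau with entries at most $n$ is also a
    Kashiwara--Nakashima tableau of rank $n+2$ in each of these types,
    and $f_{1},\ldots,f_{n-1}$ act on it as in type $A$ \cite{KN}.
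    The difference of the weights of two such tableaux of the same
    shape lies in the span of $\alpha_{1},\ldots,\alpha_{n-1}$.  So no
    other operator can occur in a chain between them, and they are
    comparable exactly when they are comparable in type $A$.

    In every type the crystal is a graded poset.  Thus $T \leq T'$ if
    and only if the distance between them equals the rank of $T'$
    minus the rank of $T$.
\end{proof}

\section{Further work}

Two questions are left open by these reductions.  First, for which
shapes can comparison be done in polynomial time?  The tableaux
produced above have many rows and many columns.  A single row or
column presents no difficulty, since there the order is entrywise
comparison, but we do not know what happens for a bounded number of
rows or columns.

Second, what is the complexity when a tableau is given by the
multiplicities of the entries in its rows, written in binary?
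Comparison remains NP-hard, but a chain may now be exponentially long,
so our argument for membership in NP no longer applies.  It would be
enough to show that any two comparable tableaux are joined by a
product of polynomially many powers $f_{i}^{d}$.

\begin{thebibliography}{99}

\bibitem{dBK} M.~de Berg and A.~Khosravi, \emph{Optimal binary space
partitions for segments in the plane}, Internat. J. Comput. Geom.
Appl. \textbf{22} (2012), 187--205.

\bibitem{Brown} D.~R.~L.~Brown, \emph{Plactic key agreement
(insecure?)}, J. Math. Cryptol. \textbf{17} (2023).

\bibitem{BS} D.~Bump and A.~Schilling, \emph{Crystal bases:
representations and combinatorics}, World Scientific, 2017.

\bibitem{DK} V.~I.~Danilov and G.~A.~Koshevoy, \emph{Arrays and the
combinatorics of Young tableaux}, Russian Math. Surveys \textbf{60}
(2005), 269--334.

\bibitem{DW} C.~Defant and N.~Williams, \emph{Crystal pop-stack
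sorting and type $A$ crystal lattices}, European J. Combin.
\textbf{103} (2022), 103514.

\bibitem{Fulton} W.~Fulton, \emph{Young tableaux}, Cambridge
University Press, 1997.

\bibitem{HL} P.~Hersh and C.~Lenart, \emph{From the weak Bruhat order
to crystal posets}, Math. Z. \textbf{286} (2017), 1435--1464.

\bibitem{Kash} M.~Kashiwara, \emph{On crystal bases of the
$q$-analogue of universal enveloping algebras}, Duke Math. J.
\textbf{63} (1991), 465--516.

\bibitem{KN} M.~Kashiwara and T.~Nakashima, \emph{Crystal graphs for
representations of the $q$-analogue of classical Lie algebras}, J.
Algebra \textbf{165} (1994), 295--345.

\bibitem{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Le
mono\"{\i}de plaxique}, Noncommutative structures in algebra and
geometric combinatorics, Quad. Ricerca Sci. \textbf{109}, CNR, Rome,
1981, 129--156.

\bibitem{vL} M.~A.~A.~van Leeuwen, \emph{Double crystals of binary and
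integral matrices}, Electron. J. Combin. \textbf{13} (2006), R86.

\bibitem{Monico} C.~Monico, \emph{Division in the plactic monoid},
Cryptology ePrint Archive, 2022.

\bibitem{Stem} J.~R.~Stembridge, \emph{A local characterization of
simply-laced crystals}, Trans. Amer. Math. Soc. \textbf{355} (2003),
4807--4823.

\end{thebibliography}

\end{document}
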